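\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\wb}{\overline}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\GL}{GL}
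\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\id}{id}
\begin{document}
\begin{center}
{\Large\bf Roelcke precompact subgroups of\\[2mm]
infinite-dimensional Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
We find restrictions on the topological subgroups of an arbitrary Lie
group~$G$ modelled on a locally convex space. No completeness, regularity
or exponential function is assumed. The main theorem states that every
continuous homomorphism from a Roelcke precompact Polish group to~$G$ has
compact image. Thus the infinite symmetric group, the unitary group in the
strong operator topology and the identity component of the homeomorphism
group of a closed manifold admit no non-trivial continuous homomorphism to
any Lie group. We also show that a connected Roelcke precompact Polish
group in the variety generated by the $C^0$-regular Lie groups is compact.
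Finally, a completely metrizable subgroup of~$G$ which is ``$c_0$-free''
is topologized by a single seminorm. It follows that the
$C^r$-diffeomorphism group of a closed manifold of dimension $\geq 2$
embeds in no Lie group if $1\leq r<\infty$.
\end{abstract}
{\bf Classification:} 22E65 (primary); 22A05, 46B20, 54H11, 58D05

\section*{Introduction and statement of the main results}
Which topological groups occur inside Lie groups? We study this question
for Lie groups modelled on locally convex spaces, as in \cite{Mil},
\cite{Nee} and \cite{GaN}.

For Banach-Lie groups there is a classical obstruction. The left and right
uniformities agree near the identity, and subgroups inherit this property
(see, e.g., the introduction of \cite{Pes}). Moreover, Banach-Lie groups
are \emph{complete}, by which we always mean complete in the left
uniformity. Neeb asked whether this remains true for all complete modelling
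spaces \cite[Problem~II.9]{Nee}, and Gl\"ockner verified it for the main
classes of examples (\cite{Gl1}, \cite{Gl2}). These results use the way in
which the groups are built, as projective or direct limits. Hanusch
\cite{Han} obtained a weaker form of completeness for groups in which the
relevant differential equations can be solved. In general they cannot: by
recent work of Han and Saluta \cite{HaS}, a Lie group with a complete
modelling space need not even have an exponential function.

Our main result holds for every Lie group. A topological group~$H$ is
\emph{Roelcke precompact} if, for each identity neighbourhood~$V$, there is
a finite set $F\sub H$ with $H=VFV$ (see \cite{RaD}). The Polish groups
with this property are the automorphism groups of $\aleph_0$-categorical
metric structures \cite{BaT}. They are the classical source of incomplete
groups, starting with Dieudonn\'e's example $\Homeo[0,1]$ (see \cite{Die}).
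In fact, they are incomplete unless they are compact \cite[\S2]{Ben}.

\head{Theorem A.}
\emph{Let $H$ be a Roelcke precompact Polish group, $G$ be a Lie group
modelled on a locally convex space and $\phi\colon H\to G$ be a continuous
homomorphism. Then $H/\ker\phi$ is compact. In particular, $\phi(H)$ is
compact.}\medskip

If $G$ is complete and metrizable, this can be deduced from \cite{Ben}. The
point of Theorem~A is that nothing is assumed about~$G$. It does not settle
Neeb's problem, but it shows that no Lie group contains one of these
classical incomplete groups.

The proof plays two facts against each other. Each continuous linear
functional on the Lie algebra of~$G$ is fixed by a cocompact subgroup
$N(K)$ of some open subgroup $K\sub H$. On the other hand, the space of all
functionals fixed by $N(K)$ is invariant under the whole identity component
of~$G$.

For regular Lie groups, we can allow products and quotients as well.
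Varieties of topological groups generated by Lie groups were studied in
\cite{HMS} and \cite{MaP}. We use local $\mu$-convexity (recalled in
\ref{muconv}), which every $C^0$-regular Lie group has
\cite[Theorem~II]{Han}. In particular, every Banach-Lie group has it.

\head{Theorem B.}
\emph{Let $H$ be a Roelcke precompact Polish group which is a quotient of a
subgroup of a direct product of locally $\mu$-convex Lie groups. Then each
identity neighbourhood of~$H$ contains a closed normal subgroup~$N$ of an
open subgroup $K\sub H$ such that $K/N$ is compact. If $H$ is connected,
then $H$ is compact.}\medskip

The product may be uncountable, and the subgroup need not be closed.

Our last theorem concerns groups which locally resemble Banach spaces.
Given $V\sub H$, call a sequence $(y_n)_{n\in\N}$ in~$H$
\emph{$V$-bounded} if
\[
y_{n_1}y_{n_2}\cdots y_{n_k}\in V\quad\mbox{whenever $n_1<\cdots<n_k$.}
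\]
We say that $H$ is \emph{$c_0$-free} if it has an identity
neighbourhood~$V$ such that every $V$-bounded sequence converges to~$e$.
A Banach space is $c_0$-free if and only if it has no subspace isomorphic
to~$c_0$ (see \cite{BaP}).

\head{Theorem C.}
\emph{Let $G$ be a Lie group modelled on a locally convex space~$E$, and
$H\sub G$ be a subgroup which is completely metrizable and $c_0$-free.}
\begin{itemize}
\item[(a)] \emph{In a chart around~$e$, the balls of a single continuous
seminorm on~$E$ induce a basis of identity neighbourhoods of~$H$.}
\item[(b)] \emph{There is an identity neighbourhood $U\sub H$ such that
$ghg^{-1}h^{-1}\to e$ uniformly for $h\in U$, as $g\to e$ in the normalizer
of~$H$ in~$G$.}
\end{itemize}
In particular, a $c_0$-free Fr\'echet-Lie group is a Banach-Lie group,
hence regular and complete. We now turn to examples.

\head{Groups of permutations, operators and transformations.}
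The following Polish groups are Roelcke precompact (see \cite{BaT},
\cite{Ben} and the references there) and have a dense conjugacy class (see
\cite{GaW}, \cite{KaR}):
\begin{itemize}
\item the group $S_\infty$ of all permutations of~$\N$, and $\Aut(\Q,<)$;
\item the unitary group $\U(\ell^2)$ in the strong operator topology;
\item the group $\Aut(\mu)$ of automorphisms of Lebesgue measure on $[0,1]$;
\item the group $\Homeo_+[0,1]$ of increasing homeomorphisms.
\end{itemize}
A compact group with a dense conjugacy class is trivial. By Theorem~A,
\emph{every continuous homomorphism from one of these groups to a Lie group
is trivial.} The same holds for the isometry group of the Urysohn sphere,
which is Roelcke precompact, topologically simple and contains every Polish
group \cite{Usp}. For $S_\infty$ and $\U(\ell^2)$, even all abstract
homomorphisms to separable Lie groups are trivial, by automatic continuity
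(\cite{KaR}, \cite{Tsa}). By Theorem~B, the connected groups $\U(\ell^2)$,
$\Aut(\mu)$ and $\Homeo_+[0,1]$ lie outside the variety generated by the
$C^0$-regular Lie groups.

\head{Homeomorphism groups.}
Let $M$ be a closed connected manifold of positive dimension. The identity
component $\Homeo(M)_0$ is a simple group (see, e.g., \cite{Man}). It
contains $\Homeo_+[0,1]$, acting radially on a ball. Hence \emph{every
continuous homomorphism from $\Homeo(M)_0$ to a Lie group is trivial.} For
separable targets, continuity is again automatic \cite{Man}.

\head{Half-Lie groups.}
The groups $\Diff^r(M)$ for finite~$r$, and the semidirect products
$X\rtimes_\pi L$ attached to continuous Banach representations of Lie
groups, are manifolds and topological groups (see \cite{MaN}, \cite{BHM}).
It is well known that their group operations usually fail to be smooth in
the given charts. Theorem~C shows that it does not help to change the
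charts or the modelling space, or to enlarge the group:
\emph{$\Diff^r(M)$ is not a topological subgroup of any Lie group if $M$ is
closed, $\dim M\geq2$ and $1\leq r<\infty$.} If $X$ does not contain~$c_0$,
the same is true of $X\rtimes_\pi L$ unless $\pi$ is norm continuous (see
Proposition~\ref{half}).

\head{Related work.}
Ben Yaacov \cite{Ben} proved that a Roelcke precompact Polish group maps
onto its Bohr compactification. Lemma~\ref{NK}\,(a) is his theorem, with a
different proof and a description of the kernel which we need. Pestov and
Uspenskij \cite{PaU} used representations on the Lie algebra of an
arbitrary Lie group for another rigidity question, concerning epimorphisms.
The alternating construction in Lemma~\ref{exact} is modelled on proofs of
the open mapping theorem for Polish groups. The proof of Theorem~C adapts
an argument from the theory of smooth bump functions on Banach spaces not
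containing~$c_0$ (see \cite{FWZ}, \cite[Chapter~V]{DGZ}).

\section{Preliminaries and notation}
All topological groups and locally convex spaces are Hausdorff. We write
$\cU(H)$ for the set of identity neighbourhoods of a topological group~$H$.

\begin{numba}\label{metric}
If $H$ is metrizable, we fix a bounded, left invariant, compatible
metric~$d$ and put $|x|:=d(x,e)$ and $B_t:=\{x\in H\colon |x|<t\}$. Thus
$|xy|\leq|x|+|y|$ and $|x^{-1}|=|x|$. If $H$ is completely metrizable, then
the compatible metric
\[
\rho(x,y):=d(x,y)+d(x^{-1},y^{-1})
\]
is complete (see \cite{RaD}).
\end{numba}

\begin{numba}\label{facts}
We need three standard facts.
\begin{itemize}
\item[(a)] Quotients and open subgroups of Roelcke precompact groups are
Roelcke precompact. Indeed, if $H=VFV$ and $V$ lies in a subgroup~$K$, then
$K=V(F\cap K)V$.
\item[(b)] A Roelcke precompact Polish group~$H$ with a basis of
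conjugation invariant identity neighbourhoods~$V$ is compact. Indeed,
$H=VFV=FV^2$, and all of the usual uniformities on~$H$ coincide.
\item[(c)] If $N$ is a closed normal subgroup of a Polish group~$H$ and
$H/N$ is compact, then $H=NC$ for a compact set~$C$. This is because
compact sets lift along open continuous surjections defined on complete
metric spaces \cite[Chapter~IX, \S2.10]{Bou}.
\end{itemize}
\end{numba}

\begin{numba}\label{defR}
We write $w^a:=a^{-1}wa$ and $W^A:=\{w^a\colon w\in W,\,a\in A\}$. For a
non-empty subset $A\sub H$, define
\[
R(A):=\bigcap_{W\in\cU(H)}\wb{W^A}.
\]
Thus $R(A)$ consists of the limits of $A$-conjugates of elements tending
to~$e$. It is a symmetric set, it increases with~$A$, and
\[
R(A)^b=R(Ab)\quad\mbox{for all $b\in H$.}
\]
Every continuous homomorphism~$\phi$ satisfies $\phi(R(A))\sub R(\phi(A))$.
If $H$ is compact, then $R(H)=\{e\}$. For an open subgroup $K\sub H$, put
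\[
N(K):=\wb{\langle R(K)\rangle}.
\]
This is a closed normal subgroup of~$K$, and $N(K')\sub N(K)$ if
$K'\sub K$.
\end{numba}

\begin{numba}\label{chart}
Smooth maps and Lie groups are understood as in \cite{Nee} and \cite{GaN}.
In particular, the derivative $df(x;v)$ of a smooth map is jointly
continuous in $(x,v)$. Let $G$ be a Lie group modelled on~$E$, with Lie
algebra~$\cg$ and (open) identity component~$G_0$. Fix a chart
$\chi\colon U_\chi\to E$ with $\chi(e)=0$, and an identity neighbourhood
$D_\chi\sub U_\chi$ which is closed in~$G$. A continuous seminorm~$q$
on~$E$ is called \emph{admissible} if its closed unit ball lies in
$\chi(D_\chi)$. We put $|g|_q:=q(\chi(g))$ if $g\in U_\chi$, and
$|g|_q:=\infty$ otherwise. For admissible~$q$ and $0\leq t\leq1$, the set
\[
B_q(t):=\{g\in G\colon |g|_q\leq t\}
\]
is closed in~$G$. Those with $t>0$ form a basis of identity
neighbourhoods.

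The group~$G$ acts from the right on the space $\cg'$ of continuous linear
functionals, via $\lambda.g:=\lambda\circ\Ad(g)$. The orbit maps are
weak-$*$ continuous, and so is each map $\lambda\mapsto\lambda.g$.
\end{numba}

\section{Estimates valid in every Lie group}
Smoothness enters our proofs only through the two lemmas of this section.

\begin{la}\label{lip}
Let $M$ be a smooth manifold modelled on a locally convex space, $C\sub M$
be compact and $\Omega\sub M\times G$ be an open set containing
$C\times\{e\}$. Let $f\colon\Omega\to Y$ be a smooth map to a locally
convex space such that $f(x,e)=0$ whenever $(x,e)\in\Omega$. For each
continuous seminorm~$p$ on~$Y$, there are a neighbourhood~$O$ of~$C$ and an
admissible seminorm~$q$ such that $O\times B_q(1)\sub\Omega$ and
\[
p(f(x,g))\leq|g|_q\quad\mbox{for all $x\in O$ and $g\in B_q(1)$.}
\]
\end{la}
\begin{proof}
Put $\tilde f(x,y):=f(x,\chi^{-1}(y))$. The partial derivative
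$d_2\tilde f(x,y;v)$ is continuous and vanishes on
$C\times\{0\}\times\{0\}$. As $C$ is compact, we find $O$ and~$q$ such that
it is defined and satisfies $p(d_2\tilde f(x,y;v))\leq1$ whenever $x\in O$,
$q(y)\leq1$ and $q(v)\leq1$. By linearity in~$v$, we get
$p(d_2\tilde f(x,y;v))\leq q(v)$ for these $x$ and~$y$, and all~$v$. Now use
$\tilde f(x,y)=\int_0^1d_2\tilde f(x,sy;y)\,ds$.
\end{proof}

Take $M=G$, $C=\{e\}$ and $f(x,g)=\chi(x^{-1}gx)$. For each
admissible~$q$, we obtain $U\in\cU(G)$ and an admissible~$q'$ such that
\begin{equation}\label{conj}
B_{q'}(t)^U\sub B_q(t)\quad\mbox{for all $t\in[0,1]$.}
\end{equation}
Note that $U$ depends on~$q$, but not on~$t$.

\begin{la}\label{coad}
Let $\Lambda\sub\cg'$ be a non-empty equicontinuous set.
\begin{itemize}
\item[\rm(a)] Each compact set $C\sub G$ has a neighbourhood~$O$ such that
$\Lambda.O$ is equicontinuous.
\item[\rm(b)] There is $U\in\cU(G)$ such that $R(U)$ fixes each element
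of~$\Lambda$.
\item[\rm(c)] If $g\in G$ fixes each element of~$\cg'$, then $g$
centralizes~$G_0$.
\end{itemize}
\end{la}
\begin{proof}
The seminorm $p(v):=\sup_{\lambda\in\Lambda}|\lambda(v)|$ on~$\cg$ is
continuous.

(a) The continuous function $(g,v)\mapsto p(\Ad(g)v)$ vanishes on
$C\times\{0\}$. It is therefore bounded on the product of a neighbourhood
of~$C$ and a $0$-neighbourhood.

(b) Apply Lemma~\ref{lip} with $M=\cg$, $C=\{0\}$ and $f(v,g)=\Ad(g)v-v$,
to obtain $O$ and~$q$. If $g\in B_q(0)$, then $p(\Ad(g)v-v)=0$ for all
$v\in O$, hence for all $v\in\cg$. So $B_q(0)$ fixes $\Lambda$ pointwise.
Choose $U$ as in~(\ref{conj}). Since the sets $B_q(t)$ are closed, we have
$R(U)\sub\bigcap_{0<t\leq1}B_q(t)=B_q(0)$.

(c) By the Hahn-Banach Theorem, $\Ad(g)=\id_\cg$. A smooth homomorphism
defined on a connected Lie group is determined by its derivative at~$e$
(see \cite[Lemma~7.1]{Mil} or \cite[\S II.4]{Nee}). Hence conjugation
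by~$g$ is the identity on~$G_0$.
\end{proof}

\section{Limits of conjugates in Roelcke precompact groups}
Throughout this section, $H$ is a Roelcke precompact Polish group and
$\cU:=\cU(H)$. To make use of Lemma~\ref{coad}\,(b), we have to show that
the sets $R(V)$ are large. We begin with an approximate statement.

\begin{la}\label{approx}
Let $\emptyset\neq A\sub H$ and let $V\in\cU$ be symmetric. Then every
sufficiently small $W\in\cU$ satisfies
\[
W^A\sub V^2X^{AV}\quad\mbox{and}\quad W^A\sub X^{AV}V^2
\quad\mbox{for all $X\in\cU$.}
\]
\end{la}
\begin{proof}
Choose a symmetric $V_1\in\cU$ with $V_1^2\sub V$, and a finite set~$F$
with $H=V_1FV_1$. Call $f\in F$ negligible if $V_1fV_1$ is disjoint
from~$X^A$ for some $X\in\cU$. As $F$ is finite, $W^A$ is disjoint from
$V_1fV_1$ for all negligible~$f$, once $W$ is small enough.

Let $x\in W^A$ and $X\in\cU$. Then $x\in V_1fV_1$ for some~$f$ which is not
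negligible, so there is $y\in X^A\cap V_1fV_1$. Hence $x=ayb$ with
$a,b\in V$, and we have $x=(ab)\,y^b=y^{a^{-1}}(ab)$.
\end{proof}

\begin{la}\label{exact}
If $\emptyset\neq A\sub H$ and $V\in\cU$, then $W^A\sub R(AV)\,V$ for some
$W\in\cU$.
\end{la}
\begin{proof}
Choose $\ve_0>0$ with $B_{6\ve_0}\sub V$, and put $A_0:=A$. Let
$W=W_0\sub B_{\ve_0}$ be as in Lemma~\ref{approx} for $(A_0,B_{\ve_0})$.
Given $x\in W^A$, we construct factorizations
\[
x=u_kx_kv_k\quad\mbox{with}\quad x_k\in W_k^{A_k},
\]
where $W_k\sub B_{\ve_k}$ is as in Lemma~\ref{approx} for
$(A_k,B_{\ve_k})$. We start with $x_0:=x$ and $u_0:=v_0:=e$.

Suppose that the data with index~$k$ have been found. Choose
$0<\ve_{k+1}\leq\ve_k/2$ so small that
\begin{equation}\label{cauchy}
\rho(u_kc,u_k)\leq2^{-k}\quad\mbox{and}\quad\rho(cv_k,v_k)\leq2^{-k}
\quad\mbox{for all $c\in B_{2\ve_{k+1}}$.}
\end{equation}
Put $A_{k+1}:=A_kB_{\ve_k}$, and choose $W_{k+1}$ as required. Now use the
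defining property of~$W_k$, with $X:=W_{k+1}$. It provides
$c_k\in B_{2\ve_k}$ and $x_{k+1}\in W_{k+1}^{A_{k+1}}$ such that
\[
x_k=c_kx_{k+1}\;\mbox{ if $k$ is even,}\qquad
x_k=x_{k+1}c_k\;\mbox{ if $k$ is odd.}
\]
Let $(u_{k+1},v_{k+1})$ be $(u_kc_k,v_k)$ in the first case and
$(u_k,c_kv_k)$ in the second.

For even $k\geq2$ we have $u_k=u_{k-1}$, so (\ref{cauchy}) for the index
$k-1$ gives $\rho(u_{k+1},u_k)\leq2^{1-k}$. In the same way,
$\rho(v_{k+1},v_k)\leq2^{1-k}$ for odd~$k$. As $\rho$ is complete, the
limits $u:=\lim u_k$ and $v:=\lim v_k$ exist in~$H$. They satisfy
$|u|+|v|\leq\sum_k2\ve_k\leq4\ve_0$. Consequently, $x_k$ converges to
$y:=u^{-1}xv^{-1}$. Since $W_k\sub B_{\ve_k}$ and $A_k\sub AB_{2\ve_0}$ for
all~$k$, we have $y\in R(AB_{2\ve_0})$. Thus
\[
x=y^{u^{-1}}(uv)\in R(AB_{6\ve_0})\,B_{6\ve_0}\sub R(AV)\,V,
\]
as required.
\end{proof}

\begin{la}\label{NK}
Let $K\sub H$ be an open subgroup.
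\begin{itemize}
\item[\rm(a)] $N(K)$ is the smallest closed normal subgroup of~$K$ with
compact quotient.
\item[\rm(b)] For each open subgroup $K'\sub K$, there is a finite set
$F\sub K$ such that $N(K)$ lies in the closed subgroup generated by
$\bigcup_{f\in F}fN(K')f^{-1}$.
\end{itemize}
\end{la}
\begin{proof}
(a) For each identity neighbourhood $V\sub K$, Lemma~\ref{exact} provides
$W\in\cU$ with $W^K\sub N(K)V$. The images of these sets $W^K$ form a basis
of invariant identity neighbourhoods in $K/N(K)$. This group is therefore
compact, by \ref{facts}\,(a) and~(b). By \ref{defR}, every continuous
homomorphism from~$K$ to a compact group is trivial on $R(K)$, hence on
$N(K)$.

(b) Abbreviate $J:=N(K')$. By (a) and \ref{facts}\,(c), we have $K'=JC$
with $C$ compact. Moreover, $K=K'F_0K'$ with $F_0$ finite. As $K'$ is open,
the compact set $CF_0$ lies in $FK'$ for a finite set $F\sub K$
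containing~$e$. Thus
\[
K=JFK'.
\]
Let $N$ be the closed subgroup generated by the groups $fJf^{-1}$ for
$f\in F$. It contains~$J$. If $k=jfk'$ with $j\in J$, $f\in F$ and
$k'\in K'$, then $kJk^{-1}=j(fJf^{-1})j^{-1}\sub N$. So $N$ is the closed
subgroup generated by all $K$-conjugates of~$J$, and hence is normal
in~$K$. Since $K=JFJC=NFC$, the quotient $K/N$ is compact. By~(a),
$N(K)\sub N$.
\end{proof}

The following proposition passes from an identity neighbourhood to an open
subgroup.

\begin{prop}\label{open}
Let $L\sub H$ be a closed subgroup which contains $R(V)$ for some
$V\in\cU$. Then $N(K)\sub L$ for some open subgroup $K\sub H$.
\end{prop}
\begin{proof}
Choose a symmetric $B\in\cU$ with $B^3\sub V$. Then
\begin{equation}\label{inL}
R(B^2)^b\sub R(B^3)\sub L\quad\mbox{for all $b\in B$,}
\end{equation}
and Lemma~\ref{exact} shows that
\begin{equation}\label{star}
(\forall X\in\cU)\;(\exists W\in\cU)\quad W^B\sub R(B^2)X\sub LX.
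\end{equation}

\emph{Step 1. For each $X\in\cU$, there is $W\in\cU$ with $WL\sub LX$.}
(Thus $L$ is neutral in the sense of \cite{RaD}.)

Write $H=BFB$ with $F$ finite. Using (\ref{star}), choose
$W_1,X_1,W\in\cU$ in this order such that
\[
W_1^B\sub LX,\qquad X_1^F\sub W_1,\qquad W^B\sub R(B^2)X_1.
\]
Let $w\in W$ and $l\in L$. Write $l=afb$ with $a,b\in B$ and $f\in F$, and
$w^a=rx$ with $r\in R(B^2)$ and $x\in X_1$. By (\ref{inL}),
\[
wl=arxfb=r^{a^{-1}}\,l\,x^{fb}\in L\,W_1^B\sub LX.
\]

Call a set $S\sub H$ \emph{small} if, for each $X\in\cU$, there is a finite
set~$F$ with $S\sub LXF$. If $S$ is small and $F$ is finite, then each
subset of $LSF$ is small.

\emph{Step 2. The set $B$ is small.}

Given $X\in\cU$, choose $X_1\in\cU$ with $X_1\sub B$ and $X_1^2\sub X$.
By (\ref{star}), there is a symmetric $W\in\cU$ with $W^2\sub X_1$ and
$(W^2)^B\sub R(B^2)X_1$. Finitely many sets of the form $WhW$ cover~$B$.
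Picking a point of~$B$ in each one that meets~$B$, we obtain a finite set
$F\sub B$ with $B\sub W^2FW^2$. Let $b=wfw'\in B$, where $w,w'\in W^2$ and
$f\in F$. Then $fw'f^{-1}=rx$ with $r\in R(B^2)$ and $x\in X_1$. By
(\ref{inL}),
\[
b=wrxf=r^{w^{-1}}(wx)f\in LXF.
\]

\emph{Step 3. There is a small open subgroup~$K$.}

Choose $X_0\in\cU$ with $X_0^2\sub B$. By Step~1, there is a symmetric
$D\in\cU$ with $DL\sub LX_0$. If $S$ is small, then $S\sub LX_0F$ for a
finite set~$F$, whence
\[
DS\sub LX_0^2F\sub LBF.
\]
So $DS$ is small, by Step~2. By induction, each power $D^n$ is small. The
open subgroup $K:=\bigcup_nD^n$ is Roelcke precompact. Hence $K=DF'D$ for a
finite set $F'\sub K$, and so $K=D^n$ for some~$n$.

\emph{Step 4. We have $R(K)\sub L$.}

Let $X\in\cU$. By Step~1, there is a symmetric $X_1\in\cU$ with
$X_1^3L\sub LX$. Choose a finite set~$F$ with $K\sub LX_1F$, and $W\in\cU$
with $fWf^{-1}\sub X_1$ for all $f\in F$. Given $k\in K$, write
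$k^{-1}=lxf$ with $l\in L$, $x\in X_1$ and $f\in F$. Then
\[
W^k=lx\,(fWf^{-1})\,x^{-1}l^{-1}\sub LX_1^3L\sub LX.
\]
Thus $R(K)\sub\bigcap_{X\in\cU}\wb{LX}=L$, and hence $N(K)\sub L$.
\end{proof}

\section{Compactness of homomorphic images}
Let $\phi\colon H\to G$ be as in Theorem~A. For an open subgroup $K\sub H$,
consider the weak-$*$ closed subspace
\[
\cg'_K:=\{\lambda\in\cg'\colon\lambda.\phi(h)=\lambda
\mbox{ for all $h\in N(K)$}\}.
\]
Note that $\cg'_K\sub\cg'_{K'}$ if $K'\sub K$.

\begin{prop}\label{rigid}
\begin{itemize}
\item[\rm(a)] Each equicontinuous subset of $\cg'$ is contained in $\cg'_K$
for some open subgroup $K\sub H$.
\item[\rm(b)] For each open subgroup $K\sub H$, the space $\cg'_K$ is
invariant under~$G_0$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $\Lambda\neq\emptyset$ be equicontinuous, and $U$ be as in
Lemma~\ref{coad}\,(b). The elements $h\in H$ for which $\phi(h)$ fixes
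$\Lambda$ pointwise form a closed subgroup. It contains
$R(\phi^{-1}(U))$, by \ref{defR}. Now apply Proposition~\ref{open}.

(b) We claim that for each $\lambda\in\cg'_K$, there is $O\in\cU(G)$ with
$\lambda.O\sub\cg'_K$.

By Lemma~\ref{NK}\,(a) and \ref{facts}\,(c), we have $K=N(K)C$ with $C$
compact. Hence
\[
\Lambda:=\lambda.\phi(K)=\lambda.\phi(C)
\]
is equicontinuous, by Lemma~\ref{coad}\,(a). By the same lemma, $\Lambda.U$
is equicontinuous for some $U\in\cU(G)$. By~(a), we have
$\Lambda.U\sub\cg'_{K'}$ for an open subgroup~$K'$, which we may take
inside~$K$. Let $F\sub K$ be as in Lemma~\ref{NK}\,(b). Since $F$ is finite,
\[
O:=\bigcap_{f\in F}\phi(f)\,U\,\phi(f)^{-1}
\]
is an identity neighbourhood in~$G$. For $g\in O$ and $f\in F$, we have
\[
(\lambda.g).\phi(f)=(\lambda.\phi(f)).\big(\phi(f)^{-1}g\,\phi(f)\big)
\in\Lambda.U\sub\cg'_{K'}.
\]
This means that $\lambda.g$ is fixed by $\phi(fN(K')f^{-1})$. As the
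stabilizer of $\lambda.g$ in~$H$ is a closed subgroup, it contains $N(K)$,
by the choice of~$F$. This proves the claim.

Now fix $\lambda\in\cg'_K$. The set
$\{g\in G_0\colon\lambda.g\in\cg'_K\}$ is closed and contains~$e$. It is
also open, by the claim applied to the functionals $\lambda.g$. As $G_0$ is
connected, this set is all of~$G_0$.
\end{proof}

\noindent{\bf Proof of Theorem~A.}
The open normal subgroup $\phi^{-1}(G_0)$ has finite index in~$H$, since a
discrete Roelcke precompact group is finite. By \ref{facts}\,(a), we may
therefore assume that $\phi(H)\sub G_0$.

Let $\lambda\in\cg'$. By Proposition~\ref{rigid}, there is an open subgroup
$K\sub H$ such that $\lambda.\phi(h)\in\cg'_K$ for all $h\in H$. Thus
$\lambda$ is fixed by $\phi(hN(K)h^{-1})$ for all $h\in H$. By
Lemma~\ref{NK}\,(b), applied to the pair $K\sub H$, it is fixed by
$\phi(N(H))$. As $\lambda$ was arbitrary, Lemma~\ref{coad}\,(c) shows that
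$\phi(N(H))$ centralizes~$G_0$.

Consequently, the image~$Z$ of $N(H)$ in the Roelcke precompact Polish
group $Q:=H/\ker\phi$ is central. By Lemma~\ref{NK}\,(a) and
\ref{facts}\,(c), we have $Q=ZC$ for a compact set $C\sub Q$. Given
$V\in\cU(Q)$, compactness provides $W\in\cU(Q)$ with $W^C\sub V$. Then
$W^Q=W^C$ is an invariant identity neighbourhood contained in~$V$. By
\ref{facts}\,(b), $Q$ is compact.\Punkt

\section{Subquotients of products of regular Lie groups}
\begin{numba}\label{muconv}
The following notion is due to Gl\"ockner (see \cite{Han}). A Lie group~$G$
is \emph{locally $\mu$-convex} if, for each admissible seminorm~$p$, there
is an admissible seminorm~$q$ such that
\[
|g_1\cdots g_n|_p\leq|g_1|_q+\cdots+|g_n|_q
\]
for all $n\in\N$ and all $g_1,\ldots,g_n\in G$ for which the right hand
side is at most~$1$.
\end{numba}

\noindent{\bf Proof of Theorem~B.}
Consider the following property of a topological group, in which $V$, $U$
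and $W$ range through the identity neighbourhoods:
\begin{equation}\label{P}
(\forall V)\;(\exists U)\;(\forall n\in\N)\;(\exists W)\quad(W^U)^n\sub V.
\end{equation}
Every locally $\mu$-convex Lie group has it. Indeed, choose $p$ with
$B_p(1)\sub V$, then $q$ as in \ref{muconv}, then $U$ and $q'$ as
in~(\ref{conj}), and put $W:=B_{q'}(1/n)$. Property~(\ref{P}) passes to
direct products, as a basic identity neighbourhood restricts only finitely
many coordinates. It passes to subgroups by taking intersections, and to
quotients by taking images. Hence $H$ has it.

Let $V\in\cU(H)$ be closed, and choose $U$ as in~(\ref{P}). Then
$R(U)^n\sub V$ for all~$n$. Since $R(U)$ is symmetric, the closed subgroup
generated by $R(U)$ lies in~$V$. By Proposition~\ref{open}, there is an
open subgroup~$K$ with $N(K)\sub V$, and $K/N(K)$ is compact by
Lemma~\ref{NK}\,(a).

If $H$ is connected, then $K=H$ for every choice of~$V$. Thus $N(H)=\{e\}$,
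and $H$ is compact.\Punkt

\section{$c_0$-free subgroups and half-Lie groups}
We start with a completeness criterion which does not involve Lie groups.

\begin{la}\label{c0}
Let $H$ be a completely metrizable group, and $V\in\cU(H)$ be such that
every $V$-bounded sequence converges to~$e$.
\begin{itemize}
\item[\rm(a)] $H$ is complete.
\item[\rm(b)] If $(y_n)_{n\in\N}$ is $V$-bounded, then the set~$P$ of all
products $y_{n_1}\cdots y_{n_k}$ with $k\geq0$ and $n_1<\cdots<n_k$ has
compact closure in~$H$.
\end{itemize}
\end{la}
\begin{proof}
(a) Let $(x_n)_{n\in\N}$ be a $d$-Cauchy sequence, and choose $\ve>0$ with
$B_{2\ve}\sub V$. After passing to a subsequence and translating from the
left, we have $x_1=e$ and $\sum_n|x_n^{-1}x_{n+1}|<\ve$. If the sequence is
not $\rho$-Cauchy, there are indices $k_1<m_1<k_2<m_2<\cdots$ such that the
elements $z_j:=x_{k_j}x_{m_j}^{-1}$ satisfy $\inf_j|z_j|>0$. For
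$j_1<\cdots<j_s$, we have
\[
z_{j_1}\cdots z_{j_s}=x_{k_{j_1}}\big(x_{m_{j_1}}^{-1}x_{k_{j_2}}\big)\cdots
\big(x_{m_{j_{s-1}}}^{-1}x_{k_{j_s}}\big)\,x_{m_{j_s}}^{-1}.
\]
The last factor has length $<\ve$, and the lengths of the other factors add
up to less than~$\ve$. So $(z_j)_{j\in\N}$ is $V$-bounded, a contradiction.
Hence $(x_n)_{n\in\N}$ is $\rho$-Cauchy, and converges by \ref{metric}.

(b) Let $\delta>0$. There is $m$ such that all products
$y_{n_1}\cdots y_{n_k}$ with $m<n_1<\cdots<n_k$ lie in~$B_\delta$.
Otherwise, products over successive finite sets of indices would form a
$V$-bounded sequence outside~$B_\delta$. Thus $P$ is covered by finitely
many left translates of~$B_\delta$. So $P$ is totally bounded for~$d$,
which is complete by~(a).
\end{proof}

\noindent{\bf Proof of Theorem~C.}
(a) Let $V\in\cU(H)$ be as in Lemma~\ref{c0}, and choose an admissible
seminorm~$p$ with $H\cap B_p(1)\sub V$. Starting with $P_0:=\{e\}$, we
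define finite sets $P_n\sub H\cap B_p(1-2^{-n})$. Given $P_{n-1}$, the set
\[
Y_n:=\{y\in H\colon|xy|_p\leq|x|_p+2^{-n}\mbox{ for all $x\in P_{n-1}$}\}
\]
contains~$e$. Choose $y_n\in Y_n$ such that
\begin{equation}\label{greedy}
|y|\leq2|y_n|\quad\mbox{for all $y\in Y_n$,}
\end{equation}
and put $P_n:=P_{n-1}\cup P_{n-1}y_n$.

The sequence $(y_n)_{n\in\N}$ is $V$-bounded, so $|y_n|\to0$. By
Lemma~\ref{c0}\,(b), the closure~$C$ of $\bigcup_nP_n$ in~$H$ is compact.
It lies in $B_p(1)\sub U_\chi$. Apply Lemma~\ref{lip} with $M=G$ and
$f(x,g)=\chi(xg)-\chi(x)$. We obtain an admissible seminorm~$q$ such that
\[
|xg|_p\leq|x|_p+|g|_q\quad\mbox{for all $x\in C$ and $g\in B_q(1)$.}
\]
Hence $H\cap B_q(2^{-n})\sub Y_n$ for every~$n$. By (\ref{greedy}), these
sets form a basis of identity neighbourhoods of~$H$.

(b) Apply Lemma~\ref{lip} with $M=G$, $C=\{e\}$,
$f(x,g)=\chi(gxg^{-1}x^{-1})$ and the seminorm~$q$ from~(a). We obtain
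$O\in\cU(G)$ and an admissible~$q'$ such that
\[
|ghg^{-1}h^{-1}|_q\leq|g|_{q'}\quad
\mbox{for all $h\in U:=H\cap O$ and $g\in B_{q'}(1)$.}
\]
If $g$ normalizes~$H$, the commutator lies in~$H$. So (b) follows
from~(a).\Punkt

\begin{prop}\label{half}
\begin{itemize}
\item[\rm(a)] Let $X$ be a Banach space with no subspace isomorphic
to~$c_0$, let $L$ be a topological group, and let $\pi\colon L\to\GL(X)$ be
a homomorphism defining a continuous action. If $X\rtimes_\pi L$ is
isomorphic to a topological subgroup of a Lie group, then $\pi$ is norm
continuous.
\item[\rm(b)] Let $M$ be a closed smooth manifold of dimension $m\geq2$,
and $r\in\N$. Then $\Diff^r(M)$, with the $C^r$-topology, is not isomorphic
to a topological subgroup of a Lie group.
\end{itemize}
\end{prop}
\begin{proof}
(a) Apply Theorem~C\,(b) with $H=X$. The commutator of $g\in L$ and
$x\in X$ is $\pi(g)x-x$. As $g\to e$, it tends to~$0$ uniformly on a ball
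in~$X$. Hence $\|\pi(g)-\id_X\|_{op}\to0$.

(b) Write $\bS^1=\R/2\pi{\mathbb Z}$. Let $X\sub C^r(\bS^1,\R)$ be the
closed span of the functions $\cos(2^k\theta)$ and $\sin(2^k\theta)$ for
$k\in\N$. It is translation invariant. By Sidon's theorem on lacunary
series, applied to the $r$th derivatives, $X$ is isomorphic to~$\ell^1$.
In particular, $X$ is $c_0$-free.

Identify $\bS^1\times\R^{m-1}$ with an open subset of~$M$. Choose
$a,b\in C_c^\infty(\R^{m-1},\R)$ such that $a\geq0$, $a=1$ near~$0$, and
$b=1$ on the support of~$a$. Let $(\psi_s)_{s\in\R}$ be the flow of
$a\,\partial/\partial y_1$. For $f\in X$ and $t\in\R$, the formulas
\[
\iota(f)(\theta,y):=(\theta,\psi_{f(\theta)}(y)),\qquad
g_t(\theta,y):=(\theta+tb(y),y)
\]
define compactly supported $C^r$-diffeomorphisms, which we extend to~$M$ by
the identity. The map $\iota\colon X\to\Diff^r(M)$ is a continuous
homomorphism. The first coordinate of $\psi_s(0)$ is a strictly increasing
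function of~$s$ which equals~$s$ near~$0$. Therefore $\iota(f)\to\id_M$
implies $f\to0$, and $\iota$ is a topological embedding. Moreover,
\[
g_t\circ\iota(f)\circ g_t^{-1}=\iota(f(\cdot-t)),
\]
so that $g_t$ normalizes $\iota(X)$.

Suppose that $\Diff^r(M)$ embeds in a Lie group. Since $g_t\to\id_M$ as
$t\to0$, Theorem~C\,(b) shows that $f(\cdot-t)-f\to0$ in~$X$, uniformly
for $f$ in the unit ball. But if $f$ is a multiple of $\cos(2^k\theta)$ of
norm~$1$ and $t=2^{-k}\pi$, then $f(\cdot-t)-f=-2f$. This is a
contradiction.
\end{proof}

\end{document}
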